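\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
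\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title[Genus 1 invariants of $\Hilb_n(S)$]{Genus 1 invariants of $\Hilb_n(S)$ in all curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov and Tseng found the genus 1 Gromov--Witten invariants of Hilbert schemes of points on a surface in extremal curve classes. We extend their formula to all curve classes, for every projective surface with $p_g>0$ and for every minimal surface of non-negative Kodaira dimension other than an Enriques surface. For Enriques surfaces, we show that the extended formula holds in classes of non-positive square and fails in a class of square $2$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Let $S$ be a smooth connected complex projective surface, and let $\Hilb_n(S)$ be its Hilbert scheme of $n$ points. For a nonzero class $A\in H_2(\Hilb_n(S),\BQ)$, put
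\[
N_A^{\Hilb_n(S)}:=\deg\,[\Mbar_{1,0}(\Hilb_n(S),A)]^{\vir}.
\]
Here all integral lifts of $A$ are counted together, and the degree is $0$ if the virtual dimension is not $0$.

A curve $f\colon C\to\Hilb_n(S)$ corresponds to a subscheme $Z_f\subset C\times S$. Its class $A$ is determined by the following data:
\begin{itemize}
\item the degree $d=D\cdot A$, where $D=\rc_1(\CO^{[n]})$;
\item the pushforward $\beta\in H_2(S,\BQ)$ of $[Z_f]$;
\item the pushforward $\eta\in H_2(\mathrm{Alb}(S),\BQ)$ of $A$ along the sum map induced by the Albanese morphism $\alb\colon S\to\mathrm{Alb}(S)$.
\end{itemize}
The class is \emph{extremal} if $\beta=0$. Nesterov and Tseng \cite{NT} computed the invariants in extremal classes. Our main result computes the whole series
\[
\sN(S):=\sum_{n\geq1}\sum_{A\neq0}N_A^{\Hilb_n(S)}\,Q^nq^dv^\beta w^\eta .
\]
Let $P(Q)=\sum_{n\geq 0}p(n)Q^n=\prod_{m\geq1}(1-Q^m)^{-1}$ and $\sigma_k(m)=\sum_{a\mid m}a^k$.

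\begin{thm}\label{main}
Assume that $p_g(S)>0$, or that $K_S$ is nef and $S$ is not an Enriques surface. Then
\begin{multline*}
\sN(S)=P(Q)^{\int_S\rc_2(S)}\sum_{m\geq1}Q^m\Bigg(\int_S\rc_1(S)^2\cdot\sum_{d\geq1}\frac{\sigma_2(\gcd(m,d))-\sigma_1(m)}{24d}(-q)^d\\
+\sigma_1(m)\sum_{\beta\neq0}N^S_\beta\,v^\beta w^{m\,\alb_*\beta}\Bigg).
\end{multline*}
\end{thm}

The first summand is the formula of \cite{NT}, which we use as an input. The second summand accounts for all other classes. The proof also evaluates the invariants $N^S_\beta$ of the surface. For a relatively minimal elliptic fibration $S\to B$, with fiber class $F$ and multiple fibers of multiplicities $m_1,\dots,m_r$, put
\begin{equation}\label{L}
L_S(y):=\big(2-2g(B)-\chi(\CO_S)-r\big)\log P(y)+\sum_{i=1}^r\log P(y^{1/m_i}).
\end{equation}

\begin{cor}\label{explicit}
Let $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The invariant $\langle D\rangle_{1,A}^{\Hilb_n(S)}$ vanishes for every non-extremal class $A$.
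\item If $S$ is of general type, then $N_A^{\Hilb_n(S)}=0$ for every non-extremal class $A$.
\item If $S$ is minimal of Kodaira dimension $1$, then
\[
\sN(S)=P(Q)^{12\chi(\CO_S)}\sum_{m\geq1}\sigma_1(m)\,Q^m\,L_S\big(v^Fw^{m\,\alb_*F}\big).
\]
\end{enumerate}
\end{cor}

One would like Theorem \ref{main} to hold whenever $K_S$ is nef. This is false, since the formula would force the invariants with $\beta\neq0$ and $d\neq0$ to vanish.

\begin{thm}\label{enriques}
Let $S$ be an Enriques surface. The formula of Theorem \ref{main} gives the correct coefficient of $v^\beta$ whenever $\beta^2\leq0$. However, there is a class $A$ on $\Hilb_2(S)$ with $\beta^2=2$ and $d=-3$ such that
\[
N_A^{\Hilb_2(S)}=\frac16 .
\]
\end{thm}

We have no formula for the classes of positive square on an Enriques surface. Non-minimal surfaces with $p_g=0$ and ruled surfaces are not treated in general, and, unlike \cite{NT}, we do not consider torus-equivariant invariants.

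\subsection{Gromov--Witten theory in positive genus}
The virtual dimension of $\Mbar_{g,0}(\Hilb_n(S),A)$ is
\[
(1-g)(2n-3)-K_S\cdot\beta .
\]
Suppose that $K_S$ is nef, $n\geq2$, $g\geq1$, and $A\neq0$ is effective. Then this number is negative unless $g=1$ and $K_S\cdot\beta=0$, in which case it is zero. Hence the only primary invariants that can be nonzero are the genus 1 invariants with insertions from $H^2$, and the divisor equation reduces these to $N_A^{\Hilb_n(S)}$. For the minimal surfaces that it covers, Theorem \ref{main} therefore gives all primary invariants of positive genus in nonzero classes.

\subsection{Method}
We first show that $\sN(S)/P(Q)^{\int_S\rc_2(S)}$ is additive in two kinds of degenerations. The first kind computes fiber sums of elliptic surfaces. The second shows that the non-extremal part is a birational invariant when $p_g>0$. We then evaluate the series directly when an elliptic curve acts on $S$. Together with the vanishing for K3 surfaces, this settles the fiber classes of all relatively minimal elliptic surfaces. Minimal surfaces of general type are handled by patching the cosections given by locally defined two-forms.

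\subsection{Previous work}
\subsubsection{Extremal classes}
The genus 1 invariants for $n=2$ and $n=3$ were studied in \cite{HLQ} and \cite{HQ}. The formula for all $n$ in \cite{NT} combines Nesterov's wall-crossing \cite{N} with the calculation for $\mathbb{C}^2$ by Iribar L\'opez, Pandharipande and Tseng \cite{ILPT}.

\subsubsection{Other classes}
For surfaces with $p_g>0$, Hu, Li and Qin \cite{HLQ} used cosection localization to restrict the classes with nonzero invariants. Their results contain Corollary \ref{explicit}(2) for simply connected minimal surfaces with an irreducible canonical divisor. In genus $0$, Oberdieck and Pixton \cite{OPi} determined the quantum multiplication by divisors in the fiber classes of an elliptic surface with a section. For $n=1$, the series \eqref{L} is known; see Lee--Parker \cite{LP} and Lee \cite{Lee}. The genus 1 invariants of bielliptic surfaces are computed in \cite{AE}.

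\subsubsection{Techniques}
We use the degenerations of Li and Wu \cite{LW} in the way that Fulton--MacPherson degenerations are used in \cite{N}. The outcome is a double point relation in the sense of \cite{LeP}. Meromorphic two-forms were applied to Hilbert schemes by J.~Li and W.-P.~Li \cite{LL}. The Euler characteristic calculation in Section \ref{action} is modeled on the one for generalized Kummer varieties \cite{Gu}. The invariant in Theorem \ref{enriques} is a contribution of rational curves, of the kind studied by Klemm and Pandharipande \cite{KP} on Calabi--Yau fourfolds.

\section{Two-forms and degenerations}

\subsection{Two-forms}
A regular two-form $\theta$ on a smooth quasi-projective surface $U$ induces a two-form $\theta_n$ on $\Hilb_n(U)$. It depends linearly on $\theta$, and it is nondegenerate at subschemes disjoint from the zeros of $\theta$ \cite{Bea}.

We use the following results of Kiem and Li \cite[Sections 4--6]{KL}. The obstruction sheaf of the moduli space of stable maps has a cosection $\xi_\theta$, whose value at $f$ is Serre dual to the contraction of $\theta_n$ with $df$. The normal cone is supported in the kernel of $\xi_\theta$. The virtual class localizes to the locus of \emph{null} maps, those for which the contraction vanishes.

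In particular, $\sN(S)=0$ for K3 and abelian surfaces. The next observation appears in \cite{HLQ}.

\begin{lem}\label{null}
If $f$ is null, then every curve in the image of $Z_f\to U$ lies in the zero locus of $\theta$.
\end{lem}
\begin{proof}
Otherwise, take a general point $(c,s)$ of a component of $Z_f$ dominating a curve on which $\theta\not\equiv0$. Analytically near $f(c)$, the Hilbert scheme is a product, whose first factor parametrizes the part of the subscheme near $s$. The form $\theta_n$ splits accordingly, and it is nondegenerate on the first factor. The first component of $f$ is not constant near $c$, so $f$ is not null.
\end{proof}

The following proposition does not require a global two-form.

\begin{prop}\label{gentype}
If $S$ is minimal of general type, then $N_A^{\Hilb_n(S)}=0$ whenever $\beta\neq0$.
\end{prop}
\begin{proof}
We may assume that $K_S\cdot\beta=0$. Let $S\to\bar S$ be the morphism to the canonical model, and let $\Sigma\subset\bar S$ be the finite singular set. The line bundle $K_{\bar S}$ is ample and pulls back to $K_S$. Hence every map in $M=\Mbar_{1,0}(\Hilb_n(S),A)$ becomes constant in $\Sym_n(\bar S)$, and we obtain a morphism $M\to\Sym_n(\bar S)$.

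Fix a nonzero vector in the fiber of $K_{\bar S}$ at each point of $\Sigma$. Choose finitely many affine open sets $U_a\supset\Sigma$ such that the sets $\Sym_n(U_a)$ cover $\Sym_n(\bar S)$. Choose sections $\theta_a\in H^0(U_a,K_{\bar S})$ with the fixed values along $\Sigma$, and a continuous partition of unity $\varphi_a$ subordinate to the cover. Each $\theta_a$ defines a cosection over the preimage of $\Sym_n(U_a)$ in $M$.

Write $[M]^{\vir}=0^![\mathsf C]$, where $\mathsf C$ is the cone in a vector bundle $E_1$ surjecting onto the obstruction sheaf. Then
\[
\xi:=\sum_a\varphi_a\,\xi_{\theta_a}
\]
is a continuous, fiberwise linear function on $E_1$ which vanishes on $\mathsf C$. At a map $f$ lying over $z\in\Sym_n(\bar S)$, it equals $\xi_\theta$ for $\theta=\sum_a\varphi_a(z)\theta_a$. This form is regular near the image of $Z_f$, and it has no zeros over $\Sigma$. Since $\beta\neq0$, the image of $Z_f$ contains a curve lying over $\Sigma$. By Lemma \ref{null}, $\xi$ is nonzero at $f$.

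Using a Hermitian metric, choose a continuous section $s$ of $E_1$ with $\xi(s)=1$. The map $\mathsf C\times[0,\infty)\to E_1$, $(c,t)\mapsto c+ts$, is proper, because $\xi$ recovers $t$. Thus $[\mathsf C]$ is zero in the rational Borel--Moore homology of $E_1$. By the Thom isomorphism, $[M]^{\vir}$ is zero in homology.
\end{proof}

\subsection{Fiberwise invariants}
Let $\FA$ be a smooth Artin stack of pure dimension. Let $X$ be a separated Deligne--Mumford stack with a smooth quasi-projective morphism $X\to\FA$. Stable maps to the fibers form stacks $\Mbar_{1,k}(X/\FA,A)$. Their virtual classes are defined by the obstruction theory $R\pi_*f^*T_{X/\FA}$ relative to $\FA\times\FM_{1,k}$, where $\FM_{1,k}$ is the stack of prestable curves \cite{BF}.

Here $A$ is a value of some additive, locally constant invariant of maps. We require that $A=0$ only for constant maps, and that for each $A\neq0$ some divisor class $\omega$ on $X$ has a constant degree $\omega\cdot A\neq0$.

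Suppose that $\dim\FA=0$, and that $X$ and the moduli spaces are proper. Put
\[
N_A^{X/\FA}:=\deg\,[\Mbar_{1,0}(X/\FA,A)]^{\vir}\quad(A\neq0),\qquad
e(X/\FA):=\int_X\rc_{\mathrm{top}}(T_{X/\FA}).
\]
We also allow non-proper moduli spaces, provided that a two-form on $X$ defines a cosection with proper null locus. In that case we use the localized virtual class.

\begin{lem}\label{product}
Let $X/\FA$ be the product of $X_1/\FA_1$ and $X_2/\FA_2$, and let $(A_1,A_2)\neq0$. Then
\[
N^{X/\FA}_{(A_1,A_2)}=
\begin{cases}
N_{A_1}^{X_1/\FA_1}\,e(X_2/\FA_2)&\text{if }A_2=0,\\
e(X_1/\FA_1)\,N_{A_2}^{X_2/\FA_2}&\text{if }A_1=0,\\
0&\text{otherwise.}
\end{cases}
\]
The same holds if the invariants of $X_1$ and $X$ are localized by a two-form on $X_1$.
\end{lem}
\begin{proof}
Let $M$, $M_1$, $M_2$ be the one-pointed moduli spaces. Behrend's product formula \cite{Be} states that $[M]^{\vir}$ pushes forward to the Gysin pullback of $[M_1]^{\vir}\times[M_2]^{\vir}$ along the diagonal of $\Mbar_{1,1}$.

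His proof presents $M$, with its obstruction theory, as the base change of $M_1\times M_2$ along a morphism $\mathfrak D\to\FM_{1,1}\times\FM_{1,1}$. Here $\mathfrak D$ is a smooth stack of curves with two partial contractions, which is proper and birational over $\FM_{1,1}\times_{\Mbar_{1,1}}\FM_{1,1}$. This presentation remains valid when all base stacks are multiplied by $\FA_1\times\FA_2$, so the formula holds in our setting. It also holds for localized classes, because these commute with such Gysin pullbacks \cite[Section 2.1]{CKL}.

Let $\Omega$ denote the Gromov--Witten classes in $H^*(\Mbar_{1,1})$. We obtain
\[
\Omega_{(A_1,A_2)}(\omega\otimes1)=\Omega_{A_1}(\omega)\cdot\Omega_{A_2}(1).
\]
If $A_2\neq0$, then $\Omega_{A_2}(1)=0$. Indeed, $H^*(\Mbar_{1,1})$ is spanned by $1$ and the Hodge class $\lambda$, and both of these, like the virtual class, are pulled back from the unpointed space. If $A_2=0$, then
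\[
\Omega_0(1)=\int_{X_2}\big(\rc_{\mathrm{top}}-\lambda\,\rc_{\mathrm{top}-1}\big)(T_{X_2/\FA_2})=e(X_2/\FA_2),
\]
since the rank of $T_{X_2/\FA_2}$ is $\dim X_2$. For $A_1\neq0$, choose $\omega$ with $\omega\cdot A_1\neq0$, integrate over $\Mbar_{1,1}$, and apply the divisor equation. For $A_1=0$, exchange the factors.
\end{proof}

\subsection{The degeneration formula}
Let $(\Delta,0)$ be a smooth pointed curve. A \emph{simple degeneration} is a flat projective family over $\Delta$ with smooth total space, which is smooth away from $0$, and whose central fiber consists of two smooth components meeting transversally along a connected divisor.

We consider a simple degeneration $\CS$ of surfaces, with general fiber $S_t$ and central fiber $S_1\cup_\Gamma S_2$, together with a morphism $\rho\colon\CS\to\CB$ of one of two types.

\smallskip
\noindent\emph{Type I.} The family $\CB$ is a simple degeneration of curves, and $\rho$ is a family of elliptic fibrations which is smooth over the node, with fiber $\Gamma$. We count only the maps $f$ for which $\rho$ contracts $Z_f$. We fix a $\rho$-ample line bundle $H$ and record a class by the monomial $q^dy^{H\cdot\beta/H\cdot F}$. Put $C_\theta=\emptyset$.

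\smallskip
\noindent\emph{Type II.} Let $\theta\neq0$ be a two-form on a surface $S$, with reduced zero locus $C_\theta$, and let $p\notin C_\theta$. We take $\CB=\Bl_{(p,0)}(S\times\mathbb A^1)$, and $\rho$ is either the identity or the blow-up of the proper transform of $p\times\mathbb A^1$. Thus $S_1=\Bl_pS$, and $(S_t,S_2)$ is either $(S,\BP^2)$ or $(\Bl_pS,\Bl_{\mathrm{pt}}\BP^2)$. We count all maps and use the monomials $q^dv^\beta w^\eta$. Throughout the family, $\beta\in H_2(S_t,\BQ)$ is specified by its pushforward to $S$ and its degree on the exceptional divisor of $\rho$.

\smallskip
We recall the construction of Li and Wu \cite{LW}. An expanded degeneration inserts a chain of $\BP^1$-bundles along $\Gamma$. Let $\CH_n$ be the stack of length $n$ subschemes which lie in the smooth locus of an expanded degeneration and meet every inserted component. It is Deligne--Mumford and proper over $\Delta$. It has a smooth quasi-projective morphism to the stack $\FC_n$ of expanded degenerations whose components are weighted by the lengths.

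The stack $\FC_n$ is smooth of dimension $1$ and agrees with $\Delta$ away from $0$. Its fiber over $0$ is the sum of smooth divisors $\FA_{n_1}\times\FA_{n_2}$, where $n_1+n_2=n$ and $\FA_{n_i}$ is the $0$-dimensional stack of weighted expanded pairs. Over such a divisor, $\CH_n$ restricts to the product of proper relative Hilbert stacks
\[
\Hilb_{n_1}(S_1,\Gamma)\times\Hilb_{n_2}(S_2,\Gamma).
\]

The morphism $\rho$ extends to expanded degenerations. Call a stable map $f$ to a fiber of $\CH_n\to\FC_n$ \emph{admissible} if $\rho$ sends each connected component of $Z_f$ to a point or into $C_\theta$.

\begin{lem}\label{proper}
The admissible maps with a given monomial form a closed substack of $\Mbar_{1,k}(\CH_n/\FC_n)$ which is proper over $\Delta$.
\end{lem}
\begin{proof}
Let $\CK_n$ be the stack of effective $0$-cycles of degree $n$ which lie in the smooth locus of an expansion of $\CB$ and meet every inserted component. The Hilbert--Chow morphism and $\rho$ give a projective surjection $\CH_n\to\CK_n$. Hence $\CK_n$ is proper over $\Delta$.

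For $0\leq m\leq n$, addition of cycles defines a projective morphism
\[
\CH_n\times_{\CK_n}\big(\CK_m\times\Sym_{n-m}(C_\theta)\big)\longrightarrow\CK_m .
\]
The monomial fixes the degree of a relatively ample line bundle, namely $\det (H^{\otimes j})^{[n]}$ for $j\gg0$. In type II, we take for $H$ the pullback of a sufficiently ample class on $S$ minus the exceptional divisor of $\rho$. Stable maps to the fibers with this monomial therefore form a stack which is proper over $\CK_m$, and so over $\Delta$. The admissible locus is the union of the images of these stacks. The ambient moduli stack is separated because $\CH_n$ is, and the lemma follows.
\end{proof}

The same proof applies to $\Hilb_n(S_i,\Gamma)$. In type I, the maps that we count are exactly the admissible ones. They are cut out by an open and closed condition: the pullback of an ample class from $\CB$ has degree $0$ on $Z_f$.

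In type II, the morphism $\CH_n\to\Sym_n(S)$ and the form $\theta$ induce a regular two-form on the smooth stack $\CH_n$ \cite{Mu}. Its restriction to the fibers gives a cosection of $R^1\pi_*f^*T_{\CH_n/\FC_n}$, which we claim descends to the absolute obstruction sheaf.

To check this, pass to a smooth chart $U\to\FC_n$ and put $\CH_U=\CH_n\times_{\FC_n}U$. The cosection factors through the cosection of Kiem and Li on $R^1\pi_*f^*T_{\CH_U}$. The latter annihilates the deformations of the domain curve. The deformations coming from $T_U$ already vanish in $R^1\pi_*f^*T_{\CH_U}$, by the long exact sequence of
\[
0\to T_{\CH_U/U}\to T_{\CH_U}\to T_U\to0 .
\]
This proves the claim.

Every complete curve lying over $p$ in the smooth locus of an expansion is contracted by $\rho$. So null maps are admissible by Lemma \ref{null}, and the localized virtual classes have proper support. For $\Hilb_n(S_2,\Gamma)$, the two-form is zero and all maps are admissible.

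In both types we can now define $\sN(S_i,\Gamma)$, the generating series of the fiberwise invariants of the stacks $\Hilb_n(S_i,\Gamma)/\FA_n$. Put
\[
\sE(S_i,\Gamma):=\sum_{n\geq0}e\big(\Hilb_n(S_i,\Gamma)/\FA_n\big)Q^n,\qquad
\sW(S_i,\Gamma):=\frac{\sN(S_i,\Gamma)}{\sE(S_i,\Gamma)}.
\]
We use the same notation without $\Gamma$ for a smooth surface. Then $\sE(S)=P(Q)^{\int_S\rc_2(S)}$ by \cite{G}. When it is necessary to distinguish the series of type I, we write it as $\sW^{\mathrm{fib}}$.

\begin{prop}\label{degeneration}
In both types, $\sW(S_t)=\sW(S_1,\Gamma)+\sW(S_2,\Gamma)$.
\end{prop}
\begin{proof}
The virtual class of maps to the fibers of $\CH_n\to\FC_n$, localized in type II, is supported on a stack which is proper over $\Delta$. Its Gysin restrictions to $t$ and to $0$ therefore have the same degree.

By the base change property of virtual classes (\cite[Proposition 7.2]{BF} and \cite[Section 2.1]{CKL}), the first restriction gives the invariant of $\Hilb_n(S_t)$. The second is the sum of the virtual classes over the divisors $\FA_{n_1}\times\FA_{n_2}$. Lemma \ref{product} applies, with $\omega=\rc_1\big((H^{\otimes j})^{[n]}\big)$ for $j\gg0$, and gives
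\[
\sN(S_t)=\sN(S_1,\Gamma)\,\sE(S_2,\Gamma)+\sE(S_1,\Gamma)\,\sN(S_2,\Gamma).
\]
Specializing the class $\rc_{2n}(T_{\CH_n/\FC_n})$ in the same way gives $\sE(S_t)=\sE(S_1,\Gamma)\,\sE(S_2,\Gamma)$. Divide the first identity by the second.
\end{proof}

\begin{cor}\label{relations}
\begin{enumerate}
\item For a degeneration of type I,
\[
\sW^{\mathrm{fib}}(S_t)=\sW^{\mathrm{fib}}(S_1)+\sW^{\mathrm{fib}}(S_2)-\sW^{\mathrm{fib}}(\BP^1\times\Gamma).
\]
\item If $p_g(S)>0$, then $\sW(\Bl_pS)$ and $\sW(S)$ have the same terms with $\beta\neq0$, where classes on $S$ are pulled back to $\Bl_pS$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The degeneration of $S_i$ to the normal cone of $\Gamma$ is of type I. It gives
\[
\sW^{\mathrm{fib}}(S_i)=\sW^{\mathrm{fib}}(S_i,\Gamma)+\sW^{\mathrm{fib}}(\BP^1\times\Gamma,\Gamma).
\]
The last term does not depend on $H$, since only whole fibers occur in it. Replacing $S_i$ by $\BP^1\times\Gamma$ shows that it equals $\frac12\sW^{\mathrm{fib}}(\BP^1\times\Gamma)$.

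(2) By deformation invariance we may take $p\notin C_\theta$. The two degenerations of type II have the same term $\sW(S_1,\Gamma)$, and only classes pulled back from $S$ occur in it. In $\sW(S_2,\Gamma)$, the class $\beta$ is $0$ or $a$ times the exceptional curve. In the latter case the virtual dimension is $a$. Hence only $\beta=0$ contributes to $\sW(S_2,\Gamma)$.
\end{proof}

\section{Genus 1 invariants}

\subsection{Evaluating the series when an elliptic curve acts}\label{action}
Suppose that an elliptic curve $E=V/\Lambda_0$, where $V\cong\mathbb C$, acts nontrivially on $S$. An action of $E$ with a fixed point is trivial. So all stabilizers on $S$ are finite, and hence so are those on $\Hilb_n(S)$ for $n\geq1$. In particular, $\int_S\rc_2(S)=0$.

In this subsection, $\chi$ denotes the topological Euler characteristic. On a Deligne--Mumford stack, each point is weighted by the inverse of the order of its automorphism group.

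\begin{prop}\label{orbits}
With $O$ running over the orbits in $S$, we have
\[
\sN(S)=\sum_{m\geq1}\sigma_1(m)\,Q^m\int_{S/E}\log P\big(v^{[O]}w^{m\,\alb_*[O]}\big)\,d\chi(O).
\]
\end{prop}
\begin{proof}
Put $X=\Hilb_n(S)$ and $M=\Mbar_{1,0}(X,A)$.

\smallskip
\noindent\emph{Step 1: only orbits contribute.}
Let $M'\subset M$ be the locus of maps whose image is an orbit. These are the maps contracted in the coarse space of $[X/E]$, so $M'$ is open and closed by the rigidity lemma.

A map fixed by $E$ has a connected, invariant, one-dimensional image, so it lies in $M'$. Hence $E$ acts with finite stabilizers on $M''=M\setminus M'$, and $[M''/E]$ is Deligne--Mumford. This quotient is a moduli space of maps to the fibers of $[X/E]\to BE$, and its virtual class pulls back to $[M'']^{\vir}$. If the latter has dimension $0$, the former has dimension $-1$. Then both vanish.

\smallskip
\noindent\emph{Step 2: reduction to Euler characteristics.}
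A nonconstant unpointed genus 1 stable map to an elliptic curve is an unramified cover. Hence a point of $M'$ has the form
\[
f\colon E_\Lambda:=V/\Lambda\to X,\qquad t\mapsto t\cdot x,
\]
where $\Lambda\subset V$ is a lattice commensurable with $\Lambda_0$, and $x$ lies in the fixed locus $X^\Lambda$. The isomorphisms between such maps are the translations.

The group $\Lambda$ acts on $X$ through a finite quotient, so $X^\Lambda$ is smooth. The normal bundle $N_f$ is the flat bundle associated to the representation $T_xX/V$ of $\Lambda$. A nontrivial character of finite order gives a line bundle without cohomology. Therefore
\[
H^0(N_f)=T_xX^\Lambda/V,\qquad H^1(N_f)=H^1(\CO_{E_\Lambda})\otimes H^0(N_f).
\]
It follows that $M'$ is smooth, that it is a union of components of the stacks $[X^\Lambda/E_\Lambda]$, and that its obstruction bundle is isomorphic to its tangent bundle. By the Gauss--Bonnet formula, $N_A^X=\chi(M')$.

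All classes that occur are rational multiples of the class of the orbit of a reduced subscheme. That orbit avoids the exceptional divisor of the Hilbert--Chow morphism, whose class is $-2D$. It has $\beta=n\beta_0$ and $\eta=n^2\alb_*\beta_0$, where $\beta_0$ is the class of an orbit map $E\to S$. So all our classes satisfy
\[
d=0,\qquad\eta=n\,\alb_*\beta,
\]
and it suffices to keep track of $Q$ and $v$.

\smallskip
\noindent\emph{Step 3: subschemes supported on one orbit.}
We integrate along the map $[X^\Lambda/E_\Lambda]\to\Sym_n(S/E)$. The fiber over a cycle with $k$ distinct points is $[Y_1\times\dots\times Y_k/E_\Lambda]$, where $Y_i$ parametrizes the part supported on the $i$-th orbit. Since $E$ acts on $Y_i$ without fixed points, $\chi(Y_i)=0$. Projecting to $[Y_1/E_\Lambda]$, we see that the fiber has Euler characteristic zero when $k\geq2$.

Now fix an orbit $O=V/\Lambda_O$, and put
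\[
a=[\Lambda:\Lambda\cap\Lambda_O],\qquad b=[\Lambda_O:\Lambda\cap\Lambda_O].
\]
A $\Lambda$-invariant subscheme supported on $O$ is given by distinct points of $O/\Lambda$, together with a punctual $(\Lambda\cap\Lambda_O)$-invariant subscheme at a lift of each point. A punctual subscheme of length $j$ contributes $aj$ to $n$ and $bj[O]$ to $\beta$.

The invariant punctual subschemes of length $j$ form a space of Euler characteristic $p(j)$. Indeed, $\Lambda\cap\Lambda_O$ acts diagonally in suitable formal coordinates, and the fixed points of the coordinate torus are the monomial ideals.

The group $E_\Lambda$ acts transitively on the torus $O/\Lambda$, with kernel of order $b$. So the stack of ordered $k$-tuples of distinct points modulo $E_\Lambda$ has Euler characteristic $(-1)^{k-1}(k-1)!/b$. The contribution of the pair $(O,\Lambda)$, summed over $n$, is therefore
\begin{equation}\label{pair}
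\frac1b\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\big(P(Q^av^{b[O]})-1\big)^k=\frac1b\log P(Q^av^{b[O]}).
\end{equation}

\smallskip
\noindent\emph{Step 4: the sum over lattices.}
A lattice in $V$ has $\sigma_1(j)$ sublattices of index $j$, and it is contained with index $j$ in $\sigma_1(j)$ lattices. Also $\log P(x)=\sum_{j\geq1}\sigma_1(j)x^j/j$. Hence \eqref{pair} equals
\[
\sum_{\Lambda'\subset\Lambda\cap\Lambda_O}Q^{[\Lambda:\Lambda']}\,\frac{v^{[\Lambda_O:\Lambda'][O]}}{[\Lambda_O:\Lambda']}.
\]
Sum first over $\Lambda\supset\Lambda'$, and then over $\Lambda'\subset\Lambda_O$. The result is $\sum_m\sigma_1(m)Q^m\cdot\log P(v^{[O]})$. Integration over $S/E$ completes the proof.
\end{proof}

\subsection{Evaluating the series for elliptic surfaces}
We need two facts about relatively minimal complex elliptic surfaces with $\chi(\CO)>0$. Deformations are understood to be through elliptic surfaces.
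\begin{itemize}
\item[(D1)] Each such surface deforms to one whose fibers are all irreducible \cite[Part II]{Mo}.
\item[(D2)] Two such surfaces are deformation equivalent if they have the same $\chi(\CO)$, the same base genus, and the same multiplicities of multiple fibers \cite[Chapter I, Theorem 7.6]{FrM}.
\end{itemize}
These deformations need not be projective. However, $b_1$ remains even, so the surfaces are K\"ahler, and so are their Douady spaces of points \cite{dCM}. Since algebraic and symplectic Gromov--Witten invariants agree \cite{Si}, our invariants are preserved.

\begin{prop}\label{elliptic}
Let $S\to B$ be a relatively minimal elliptic fibration on a projective surface. The part of $\sW(S)$ with $\beta\cdot F=0$ is
\[
\sum_{m\geq1}\sigma_1(m)\,Q^m\,L_S\big(v^Fw^{m\,\alb_*F}\big).
\]
\end{prop}
\begin{proof}
If all fibers are irreducible, an effective class with $\beta\cdot F=0$ lies in $\BQ F$. The fibers are irreducible when $\chi(\CO_S)=0$, and otherwise we can apply (D1). So only classes $\beta\in\BQ F$ contribute, and $\sW^{\mathrm{fib}}(S)$ does not depend on $H$. Define
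\[
\delta(S):=\sW^{\mathrm{fib}}(S)-L_S(y)\sum_{m\geq1}\sigma_1(m)Q^m .
\]
We first prove that $\delta(S)=0$, which is the claim at $w=1$.

By Proposition \ref{orbits}, $\delta(S)=0$ if the fibers are the orbits of an elliptic curve. Also $\delta(S)=0$ for a K3 surface, where both terms vanish.

In each degeneration of type I used below, the base genus and $\chi(\CO)$ of $S_t$ are the sums of those of $S_1$ and $S_2$, and the multiple fibers of $S_t$ are those of $S_1$ and $S_2$. Thus $L_{S_t}=L_{S_1}+L_{S_2}-L_{\BP^1\times\Gamma}$, and Corollary \ref{relations}(1) gives
\begin{equation}\label{additive}
\delta(S_t)=\delta(S_1)+\delta(S_2).
\end{equation}

\smallskip
\noindent\emph{Step 1: isotrivial models.}
Let $E$ be an elliptic curve, and let $G=E[k]\rtimes\mathrm{Aut}(E,0)$ act on it. Consider a branched, possibly disconnected $G$-cover $C\to B$, each of whose inertia groups is generated by a translation or by an involution $x\mapsto x_0-x$. The quotient $(C\times E)/G$ has only $A_1$-singularities. Its minimal resolution $S(C)$ is a relatively minimal elliptic surface over $B$. A translation of order $m$ gives a fiber of multiplicity $m$ with smooth support. An involution $x\mapsto x_0-x$ gives a fiber of type $I_0^*$.

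Glue two such covers $C_i\to B_i$ equivariantly along unramified fibers. Choose a simple degeneration $\CB$ with central fiber $B_1\cup B_2$, and extend the branch points to disjoint sections. After an \'etale base change, the glued cover extends to a $G$-cover $\mathcal C\to\CB$ branched along these sections. Blowing up the singular curves of $(\mathcal C\times E)/G$ gives a degeneration of type I with central fiber $S(C_1)\cup_ES(C_2)$. Its general fiber is again of the form $S(C)$, and we call it a sum of $S(C_1)$ and $S(C_2)$.

The following surfaces come from covers induced from subgroups of $G$, and they all have $\delta=0$:
\begin{itemize}
\item the products $B\times E$;
\item the quotients $(\BP^1\times E)/(\mathbb Z/m)$ for $m\mid k$, where a generator rotates $\BP^1$ and translates $E$; they have $\chi(\CO)=0$ and two fibers of multiplicity $m$;
\item the Kummer surface of a product $E'\times E$ of elliptic curves, which has $\chi(\CO)=2$.
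\end{itemize}
Take $k$ sufficiently divisible and form sums. By \eqref{additive} and (D2), we get $\delta(S)=0$ whenever $\chi(\CO_S)$ is positive and even and each multiplicity occurs an even number of times.

\smallskip
\noindent\emph{Step 2: the case $\chi(\CO_S)>0$.}
Let $b\in B$ be a regular value. Choose a smooth curve $\Delta\subset\Sym_2(B)$ which meets the diagonal transversally at $2b$. After shrinking $\Delta$ and making an \'etale base change, the universal divisor in $B\times\Delta$ is smooth and avoids the critical values, and its line bundle has a square root extending $\CO_B(b)$.

The associated double cover $\CB\to B\times\Delta$ is a simple degeneration with central fiber $B\cup_bB$. So $S\times_B\CB$ is a degeneration of type I with $S_1=S_2=S$. Step 1 applies to its general fiber, and \eqref{additive} gives $2\delta(S)=0$.

\smallskip
\noindent\emph{Step 3: the case $\chi(\CO_S)=0$.}
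Here every fiber has smooth support. The $j$-function has no poles, so all smooth fibers are isomorphic to one curve $E$. Let $H$ be ample and put $k=H\cdot F$. The isomorphisms from $E$ to the smooth fibers which pull $H$ back to $\CO_E(k\cdot0)$ form a $G$-torsor. It extends to a branched cover $C\to B$.

The local monodromies on $H^1(E)$ are trivial, so the inertia groups consist of translations. By the uniqueness of relatively minimal models, $S=S(C)$. The sum of $S$ with a Kummer surface has $\chi(\CO)=2$. Step 2 and \eqref{additive} give $\delta(S)=0$.

\smallskip
\noindent\emph{Step 4: the variable $w$.}
If the Albanese morphism contracts $F$, it contracts all curves in the fibers. Then $\eta=0$ for every effective class with $\beta\cdot F=0$, and we are done.

Otherwise $h^1(\CO_S)>g(B)$. The first higher direct image of $\CO_S$ on $B$ is a line bundle of degree $-\chi(\CO_S)$, and it then has a section. So $\chi(\CO_S)=0$. By Step 3, $S=(C_0\times E)/G_0$ for a connected component $C_0\subset C$ with stabilizer $G_0$. The inequality $h^1(\CO_S)>g(B)$ forces $G_0$ to preserve the one-form on $E$, that is, to consist of translations. Hence $E$ acts on $S$ along the fibers, and Proposition \ref{orbits} gives the claim.
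\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{explicit}]
We begin with $\beta=0$. For every projective surface, \cite[Theorem 1]{NT} gives
\[
\sum_{n,d\geq0}\langle D\rangle_{1,d}^{\Hilb_n(S)}Q^nq^d=-\frac1{24}\int_S\rc_1(S)^2\cdot P(Q)^{\int_S\rc_2(S)-1}\,T(Q,q).
\]
Here $T$ is the series of normalized traces of quantum multiplication by $D$ on $\Hilb_n(\mathbb C^2)$. By \cite{OP} (see also \cite{ILPT}),
\[
T(Q,q)=P(Q)\sum_{k\geq1}\Big(\frac{k^2}2\,\frac{(-q)^k+1}{(-q)^k-1}-\frac k2\,\frac{(-q)+1}{(-q)-1}\Big)\frac{Q^k}{1-Q^k}.
\]
For $d>0$, the coefficient of $Q^m(-q)^d$ in $T/P$ is $\sigma_1(m)-\sigma_2(\gcd(m,d))$. The divisor equation now gives the first summand in Theorem \ref{main}.

For $\beta\neq0$, we must show that the corresponding part of $\sW(S)$ has the form
\[
\sum_{m\geq1}\sigma_1(m)Q^m\sum_{\beta\neq0}a_\beta\,v^\beta w^{m\,\alb_*\beta}
\]
for some numbers $a_\beta$. The coefficient of $Q$ then shows that $a_\beta=N_\beta^S$.

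If $p_g(S)>0$, Corollary \ref{relations}(2) lets us replace $S$ by its minimal model. So assume that $K_S$ is nef and $S$ is not an Enriques surface. If $S$ is of general type, the part in question vanishes by Proposition \ref{gentype}. If $S$ has Kodaira dimension $1$, then $K_S$ is numerically a positive multiple of $F$. Only classes with $\beta\cdot F=0$ have virtual dimension zero, and Proposition \ref{elliptic} applies. If $S$ is a K3 or an abelian surface, all invariants vanish. A bielliptic surface carries a nontrivial action of an elliptic curve, and Proposition \ref{orbits} applies.

This proves the theorem, together with parts (2) and (3) of the corollary. Part (1) holds because the terms with $\beta\neq0$ do not involve $q$.
\end{proof}

\section{Enriques surfaces}

\subsection{A surface swept out by rational curves}
All Enriques surfaces are deformation equivalent, so we may take $S$ general. Then $S$ contains no smooth rational curves, and every effective class is nef.

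We use Horikawa's representation \cite[Section VIII.18]{BHPV}. There is an involution $\iota$ of $S$ with
\[
S/\iota=(\BP^1\times\BP^1)/\{\pm1\},\qquad -1\colon(x,y)\mapsto(-x,-y).
\]
It fixes a smooth curve $R$ of genus $5$ and four further points $s_{ij}$, where $i,j\in\{0,\infty\}$. The curves $x=i$ and $y=j$ lift to smooth elliptic curves $e_i$ and $f_j$. These are the half-fibers of two elliptic fibrations, and $e_i$ meets $f_j$ transversally in the single point $s_{ij}$.

Let $\beta=[e_0+f_0]$, so that $\beta^2=2$. The effective divisors of class $\beta$ form two pencils, which differ by $K_S$ and are given by the functions $xy$ and $y/x$. A general member is a smooth curve of genus $2$. If a member is a sum of two nonzero effective divisors, each has degree $1$ on $e_0+f_0$ and is therefore a half-fiber. So every member is integral or equal to some $e_i+f_j$.

Let $Y\subset X:=\Hilb_2(S)$ be the closure of the set of free $\iota$-orbits. It is the minimal resolution of the toric surface $S/\iota$. Its exceptional curves are the lines $\ell_{ij}$ of subschemes supported at $s_{ij}$. The functions $xy$ and $y/x$ define toric morphisms $p_1,p_2\colon Y\to\BP^1$. Each has two singular fibers, which are reduced chains of three rational curves with some $\ell_{ij}$ in the middle. The other fibers are smooth rational curves.

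The fibers of $p_1$ and $p_2$ correspond to the members of the two pencils. For a map $f\colon C\to X$ from a smooth connected curve, Riemann--Roch gives
\begin{equation}\label{degree}
d=\chi(\CO_{Z_f})-2+2g(C).
\end{equation}
For a general fiber, $Z_f$ is a smooth curve of genus $2$. Hence all fibers have the class $A$ given by $\beta$ and $d=-3$.

\begin{lem}\label{classification}
The image cycle of every stable map to $X$ of class $A$ is a fiber of $p_1$ or $p_2$.
\end{lem}
\begin{proof}
The pushforward of $[Z_f]$ is a divisor of class $\beta$, so it is reduced. Consider a non-contracted component of the domain, with normalization $C'$, double cover $Z'\to C'$, and invariants $(\beta',d')$. If $\beta'=0$, then $C'$ covers a line of punctual subschemes with degree $d'>0$. Otherwise $Z'$ is reduced, and there are two cases.
\begin{enumerate}
\item[(a)] The curve $Z'$ is integral and maps birationally onto a curve $\Theta\subset S$. By \eqref{degree}, $d'\geq\chi(\CO_\Theta)-2$. Equality holds only if $C'\cong\BP^1$ and $Z'\cong\Theta$.
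\item[(b)] The curve $Z'$ is the union of the graphs of two maps $C'\to S$, and $-d'$ is the length of their intersection. If one map is constant, this length is the multiplicity at that point of the image of the other map. It is at most $2$ for an integral curve of arithmetic genus $2$, and at most $1$ for a half-fiber. If neither map is constant, they are isomorphisms onto some $e_i$ and $f_j$, and the length is at most $1$.
\end{enumerate}

Suppose that one component has $\beta'=\beta$. Then $d'\geq-3$, so equality holds and all other components are contracted. Thus $C'$ parametrizes the fibers of a degree $2$ morphism $\Theta\to\BP^1$, where $\Theta$ is an integral member of one of the pencils. By Riemann--Roch, this morphism is the canonical one. So the image of $C'$ is determined by $\Theta$, and it must be the fiber corresponding to $\Theta$.

Otherwise there are two components $C'$, $C''$ which sweep out $e_i$ and $f_j$. They have $d',d''\geq-2$, and the remaining components contribute some $k\geq0$ to $d$. Since $d'+d''+k=-3$, both $d'$ and $d''$ are negative. In either of the cases (a) and (b), this forces $C'$ to map to $\Hilb_2(e_i)$ and $C''$ to map to $\Hilb_2(f_j)$.

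These two surfaces are disjoint in $X$, so $k\geq1$ by connectedness. Hence $k=1$ and $d'=d''=-2$. The punctual line meets both surfaces, so it is $\ell_{ij}$. The other two curves are then the pencils $|2s_{ij}|$ on $e_i$ and on $f_j$. So the cycle is determined by $(i,j)$, and it must be the singular fiber containing $\ell_{ij}$.
\end{proof}

Fix $p\in\{p_1,p_2\}$ and let $\Phi$ denote a fiber of $p$. Let $\CV$ be the normal bundle of $Y$ in $X$. Since $K_X$ is numerically trivial, $\rc_1(\CV)=K_Y$. In particular, $\rc_1(\CV)\cdot\Phi=-2$.

\begin{lem}\label{normal}
We have $\int_Y\rc_2(\CV)=2$, and $H^0(\Phi,\CV)=H^1(\Phi,\CV)=0$ for every fiber $\Phi$.
\end{lem}
\begin{proof}
The preimage of $Y$ under the flat double cover $\Bl_{\mathrm{diag}}(S\times S)\to X$ is the proper transform $\widetilde S$ of the graph of $\iota$. It is the blow-up $b\colon\widetilde S\to S$ of the four points $s_{ij}$, and its normal bundle $\widetilde\CV$ is the pullback of $\CV$.

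The graph has normal bundle $T_S$. It meets the diagonal transversally at the points $s_{ij}$, and cleanly along $R$ with excess bundle $T_R$. Blowing up the diagonal therefore gives an exact sequence
\[
0\to\widetilde\CV\to b^*T_S\to T_R\to0 .
\]
Hence $\int\rc_2(\widetilde\CV)=12+\deg T_R=4$, and $\int_Y\rc_2(\CV)=2$. By Riemann--Roch,
\[
\chi(Y,\CV)=2\chi(\CO_Y)-\int_Y\rc_2(\CV)=0 .
\]

The preimage in $\widetilde S$ of a general fiber $\Phi$ is a smooth member $\Theta$ of the pencil, and $H^0(\Phi,\CV)\subset H^0(\Theta,T_S|_\Theta)$. The last group is the kernel of the Kodaira--Spencer map $H^0(\CO_\Theta(\Theta))\to H^1(T_\Theta)$, whose source is the tangent line of the pencil. The pencil contains the singular stable curves $e_i+f_j$, so it is not isotrivial. Thus the kernel is zero for general $\Theta$.

Since $\chi(\Phi,\CV)=0$, it follows that $p_*\CV=0$ and that $R^1p_*\CV$ is torsion. Its length is $-\chi(Y,\CV)=0$. By base change, $H^1(\Phi,\CV)=0$ for every fiber, and then $H^0(\Phi,\CV)=0$ as well.
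\end{proof}

\subsection{Evaluating the invariant}

\begin{proof}[Proof of Theorem \ref{enriques}]
On a general Enriques surface, a nonzero effective class of non-positive square is a multiple of a half-fiber of an elliptic fibration. The first claim therefore follows from Proposition \ref{elliptic}.

For the second claim, take the class $A$ defined above. By Lemma \ref{classification}, the space $\Mbar_{1,0}(X,A)$ is, as a set, the disjoint union of the two spaces $M=\Mbar_{1,0}(Y,[\Phi])$ attached to $p_1$ and $p_2$. For each of these maps $f_*\CO_C=\CO_\Phi$, so $H^0(C,f^*\CV)=0$ by Lemma \ref{normal}. Hence the decomposition holds scheme-theoretically, and each $M$ contributes
\[
\int_{[M]^{\vir}}\rc_2(R^1\pi_*f^*\CV).
\]

The fibers of $p$ are reduced trees of rational curves. So every map in $M$ contracts a subcurve of genus $1$ to a point $z\in Y$. Restriction to this subcurve identifies $H^1(C,f^*\CV)$ with $\mathbb E^\vee\otimes\CV_z$, where $\mathbb E$ is the Hodge bundle.

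The irreducible components of $M$ are $Y\times\Mbar_{1,1}$ and one copy of $\Mbar_{1,2}$ for each node of a fiber. Away from the latter components, $M$ is smooth. Its obstruction bundle there is $\mathbb E^\vee\otimes p^*T_{\BP^1}$, the second factor being the normal line of $\Phi$ at $z$. By excision, the two-dimensional class $[M]^{\vir}$ is the sum of
\[
(2\Phi-\lambda)\cap[Y\times\Mbar_{1,1}]
\]
and multiples of the classes $[\Mbar_{1,2}]$. On $\Mbar_{1,2}$ the integrand is $\lambda^2=0$. So the contribution of $M$ is
\[
\int_{Y\times\Mbar_{1,1}}(2\Phi-\lambda)\big(\rc_2(\CV)-\lambda\,\rc_1(\CV)\big)
=-\frac1{24}\Big(\int_Y\rc_2(\CV)+2\,\rc_1(\CV)\cdot\Phi\Big)=\frac1{12}.
\]
Adding the contributions of $p_1$ and $p_2$ gives $N_A^{\Hilb_2(S)}=\frac16$.
\end{proof}

\end{document}
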